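\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\B}[1]{\mathscr{B}_{#1}^k}
\newcommand{\ak}[1]{\mathfrak{h}_{#1,k}}
\newcommand{\AT}{\widehat{\mathbb{KT}}}
\newcommand{\KT}{\mathbb{KT}^k}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}[1]{\left\langle #1\right\rangle}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\ca}{\mathord{\cap}}

\title{The Cyclotomic BMW Algebras, One Strand at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yu proved that, over any commutative ring with admissible parameters, the
cyclotomic BMW algebra $\B{n}$ is free of rank $k^n(2n-1)!!$ and isomorphic to
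the cyclotomic Kauffman tangle algebra, and that it is cellular when the
cyclotomic polynomial splits. We give a short proof of these results. The
cyclotomic ideal is computed directly, over the given ring, by removing the
strand which ends nearest the flagpole. No generic admissible ring and no
semisimple representation theory is needed.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The algebras of Birman and Wenzl \cite{BW89} and Murakami \cite{M87} encode the
skein relations of the Kauffman link invariant. Morton and Wassermann
\cite{MW89} identified them with algebras of tangles, free of rank $(2n-1)!!$.
Allowing the tangles to wind round a flagpole adds a generator $Y$, and a
relation of degree $k$ on $Y$ gives the cyclotomic BMW algebras $\B{n}$ of
H\"aring-Oldenburg \cite{HO01}. This relation can make the algebra collapse.
Wilcox and Yu \cite{WY06} found ``admissibility'' conditions on the parameters
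which prevent the collapse on two strands; Savage and Webster \cite{SW24} give a
recent account of why such conditions arise. The main theorem of Yu's thesis
\cite{Y07} (see also \cite{WY09}) states that admissibility is enough for every
$n$: the algebra $\B{n}$ has an explicit basis of $k^n(2n-1)!!$ elements and is
isomorphic to the cyclotomic Kauffman tangle algebra.

The proofs known to us establish linear independence for generic admissible
parameters and then specialise. Yu finds a spanning set by a long calculation
with the relations. She then shows that the universal admissible ring embeds in
a product of two domains, and compares a Markov trace with a trace on the
cyclotomic Brauer algebra. For smaller classes of ground rings, Goodman and
Hauschild Mosley \cite{GH1,GH2} determine the generic semisimple structure by
the Jones basic construction, Rui and Xu \cite{RX08} and Rui and Si \cite{RS08}
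build seminormal representations, and Gao, Rui and Song \cite{GRS20} use
parabolic category $\mathcal O$ for quantum groups.

We avoid this step altogether. Bend a tangle so that all its $m$ endpoints are
at the top. Modulo the skein relations, the strand leaving the first endpoint
may be pushed closer to the flagpole than all the others. It is then described
by its other endpoint and its winding number, and what remains is a tangle with
$m-2$ endpoints. Our main observation is that the cyclotomic ideal respects this
decomposition, provided that it is stable under a single crossing on two
strands. Each step therefore multiplies the rank by $k(m-1)$. A short induction
carries the result from tangles back to $\B{n}$, and replaces the spanning
calculation.

The freeness and isomorphism theorems rest on two outside results, both also
used in \cite{Y07}: Turaev's theorem on links in the solid torus \cite{T88}, and
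the basis of the Ariki-Koike algebra \cite{AK94}. We assume no basis or
isomorphism theorem for ordinary, affine or cyclotomic BMW algebras.

Several of our tools are borrowed. Descending diagrams and the Gram matrix
argument of Section~\ref{sec:tangles} come from Morton and Traczyk \cite{MT90}.
They were applied to affine tangles by Goodman and Hauschild \cite{GH06}, who
proved the affine basis theorem, and we draw them on a cylinder as in
\cite{MS20}. The closest earlier argument is in \cite{GH1}, where a topological
straightening gives a spanning set built from conjugates of $Y$ (compare
Lambropoulou \cite{L99}), together with the case $n=0$ of
Theorem~\ref{thm:KT}. Deducing a cyclotomic basis from an affine one by
describing the ideal is a familiar plan for Hecke algebras; see
\cite[Chapter 7]{K05}.

Section~\ref{sec:bmw} contains the definition of $\B{n}$ and one algebraic
lemma, and Section~\ref{sec:tangles} deals with affine tangles. In
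Section~\ref{sec:adm} we turn admissibility into a statement about two strands.
The main theorem, including the particular basis of \cite{Y07}, is proved in
Section~\ref{sec:free}. Cellularity follows in Section~\ref{sec:cell}.

\section{The Cyclotomic BMW Algebras}\label{sec:bmw}

We begin with the presentation. Throughout, $k\geq1$ and $R$ is a commutative
ring with units $q,\lambda,q_0$ and elements
$q_1,\ldots,q_{k-1},A_0,\ldots,A_{k-1}$ such that
$\lambda-\lambda^{-1}=\delta(1-A_0)$, where $\delta:=q-q^{-1}$. (In \cite{Y07},
$A_0$ is a unit. As in \cite{WY09}, we do not need this.) Put
\[
q_k:=-1,\qquad F(y):=\sum_{l=0}^k q_ly^l,
\]
and define $A_a$ for $a\geq k$ by requiring $\sum_l q_lA_{l+s}=0$ for all
$s\geq0$. We write $\la{J}$ for the $R$-span of $J$, and a product of
submodules means the span of the products.

\begin{defn}
The \emph{\textbf{cyclotomic BMW algebra}} $\B{n}$ is the $R$-algebra with
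generators $Y^{\pm1}$ and $X_i^{\pm1},e_i$, for $1\leq i<n$, and the following
relations. Each of $X_i,e_i$ commutes with $X_j$ and $e_j$ when $|i-j|\geq2$,
and with $Y$ when $i\geq2$. For $|i-j|=1$ and $0\leq a<k$,
\begin{gather*}
X_i-X_i^{-1}=\delta(1-e_i),\qquad X_ie_i=e_iX_i=\lambda e_i,\qquad
e_i^2=A_0e_i,\\
X_iX_jX_i=X_jX_iX_j,\qquad X_iX_je_i=e_je_i=e_jX_iX_j,\qquad e_ie_je_i=e_i,\\
X_1YX_1Y=YX_1YX_1,\qquad YX_1Ye_1=\lambda^{-1}e_1=e_1YX_1Y,\\
e_1Y^ae_1=A_ae_1,\qquad F(Y)=0.
\end{gather*}
We set $\B{0}:=R$.
\end{defn}

Let $*$ be the anti-involution fixing the generators. In a formula inside
$\B{n}$, the symbol $\B{l}$ with $l<n$ stands for the image of that algebra.
Put $Y_i':=X_{i-1}\cdots X_1YX_1\cdots X_{i-1}$. By the braid relations, the
$Y_i'$ commute with one another, and $X_i$ commutes with $Y_i'Y_{i+1}'$ and with
$Y_j'$ for $j\neq i,i+1$.

The quotient of $\B{n}$ by the ideal generated by the $e_i$, which for $n\geq2$
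is $\B{n}e_{n-1}\B{n}$, is the Ariki-Koike algebra $\ak{n}$. By \cite{AK94} it
has the basis
\begin{equation}\label{eq:AK}
Y^{\mathbf a}X_w:=(Y_1')^{a_1}\cdots(Y_n')^{a_n}X_w,\qquad
0\leq a_i<k,\quad w\in\mathfrak S_n,
\end{equation}
where $X_w$ is the product of the $X_i$ along a reduced word for $w$. (If $F$
does not split, apply \cite{AK94} over a free extension of $R$ in which it
does.)

The next lemma goes back to \cite{BW89} for the ordinary BMW algebras; compare
\cite{GH06}.

\begin{lemma}\label{lem:Be}
For $m\geq1$ we have $\B{m+1}e_m=\B{m}e_m$.
\end{lemma}

\begin{proof}
We show, by induction on $m$, that $\B{m}e_m$ is stable under left
multiplication by $X_m$ and $e_m$. The element $X_1YX_1Y$ commutes with $Y$ and
fixes $e_1$, so
\[
X_1Y^{a+1}e_1=Y^{-1}X_1^{-1}Y^ae_1=Y^{-1}(X_1-\delta+\delta e_1)Y^ae_1.
\]
Induction on $a$ now settles the case $m=1$.

Let $m\geq2$, and write $B=\B{m-1}$, $X=X_{m-1}$ and $e=e_{m-1}$. By the
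inductive hypothesis and its image under $*$, the kernel of $\B{m}\to\ak{m}$ is
$BeB$. Put
\[
W:=B+BXB+BeB,\qquad Z:=W+BXBX^{-1}B.
\]
We claim that $Z=\B{m}$, and we may check this in $\ak{m}$. There
$X-X^{-1}=\delta$, so $Z=BXW=BX^{-1}W$. Hence
$Y_m'Z=BY_m'X^{-1}W=BXY_{m-1}'W=Z$. Each element of \eqref{eq:AK} lies in
$(Y_m')^{a_m}W$, and the claim follows.

Since $X_m$ and $e_m$ commute with $B$, it remains to apply them to $Xe_m$,
$ee_m$ and $XbX^{-1}e_m$, for $b\in B$. For the first two, the relations give
\[
X_mXe_m=ee_m,\quad e_mXe_m=\lambda^{-1}e_m,\quad X_mee_m=X^{-1}e_m,\quad
e_mee_m=e_m.
\]
The third of these shows that $XBX^{-1}e_m=XX_m(Be)e_m$. This space is stable,
because $X_m\cdot XX_m=XX_m\cdot X$ and $e_m\cdot XX_m=XX_m\cdot e$, and $Be$ is
a left ideal of $\B{m}$.
\end{proof}

\section{Spanning Sets and Bases of Affine Tangles}\label{sec:tangles}

In this section we put tangles into a normal form, in which the strands lie in
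concentric layers about the flagpole. Admissibility is not assumed.

An \emph{\textbf{affine $(l,m)$-tangle}} is an unoriented framed tangle in the
annulus times an interval, up to isotopy, with $l$ endpoints at the bottom and
$m$ at the top. The hole of the annulus is the flagpole, and the endpoints are
numbered outwards from it. The product $ST$ places $S$ above $T$, while
$S\otimes T$ places $S$ inside the hole of $T$. Thus
$(S\otimes T)(S'\otimes T')=SS'\otimes TT'$. We write $1_r$ for $r$ vertical
strands, and usually abbreviate $T\otimes1_r$ to $T$. An arc with both ends at
the top is a \emph{cup}, and one with both ends at the bottom is a \emph{cap}.
The simplest ones are $\cu$ and $\ca$. We put $\cu_i:=1_{i-1}\otimes\cu$,
$\ca_i:=1_{i-1}\otimes\ca$ and $e_i:=\cu_i\ca_i$.

We draw tangles by projecting radially onto the cylinder
$(\mathbb R/\Z)\times[0,1]$, with the blackboard framing, so that ``under''
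means ``nearer the flagpole''. The endpoints are spread from left to right over
a fixed interval of length less than $\frac12$. The tangle $Y$ is one strand
which travels once round the cylinder, to the right as it rises. In the crossing
$X_i$, the over-strand travels to the right as it rises. Then
$Y_i'=1_{i-1}\otimes Y$ and $Y_1'Y_2'\cu=\cu$. An \emph{ordinary braid} is a
word in the $X_i^{\pm1}$.

\begin{defn}
Let $\AT(l,m)$ be the $R$-module spanned by the affine $(l,m)$-tangles, modulo
the local \emph{skein relations}
\[
X_1-X_1^{-1}=\delta(1-e_1),\qquad X_1\cu=\lambda\cu,\qquad \ca X_1=\lambda\ca,
\]
and the \emph{loop relations} $\Theta_a\otimes T=A_aT$ for $a\geq0$, where
$\Theta_a:=\ca Y^a\cu$. Let $\KT(l,m)$ be its quotient by the span of all
elements $SF(Y)T$, where $S$ and $T$ are tangles meeting in any positive number
of points. The \emph{\textbf{cyclotomic Kauffman tangle algebra}} is
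$\KT_n:=\KT(n,n)$.
\end{defn}

\noindent\textbf{Remark:} This is the algebra of \cite{Y07,GH1}, seen in another
projection. In a flagpole diagram the blackboard framing differs from ours by
one curl for each turn round the flagpole. The resulting powers of $\lambda$ are
forced by the relations of $\B{n}$, and are written out in
\cite[Section 2.1]{GH1}.
\medskip

The tangles $Y,X_i,e_i$ satisfy the relations of $\B{n}$, so we have a
homomorphism
\[
\psi:\B{n}\longrightarrow\KT_n.
\]
\emph{Bending} the outermost bottom endpoint up to the top, that is
$T\mapsto(T\otimes1_1)\cu_l$, is reversible and respects all the relations.
Hence $\KT(l,m)\cong\KT(l-1,m+1)$.

Order the components of a diagram, and give each a direction and a starting
point. An arc starts at an endpoint, which is the right-hand one for a cup or
cap. A closed curve starts at a highest point. The diagram is
\emph{\textbf{layered}} if each component passes under all later ones, and first
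meets each of its self-crossings as an over-crossing. We use two standard
observations.
\begin{enumerate}
\item[(L1)] Any diagram can be made layered, for any such choices, by changing
crossings. By the skein relations, the error terms are diagrams in which a
crossing has been smoothed.
\item[(L2)] A layered diagram lifts to a tangle whose components lie in disjoint
concentric shells, with each arc moving steadily towards the flagpole. A
homotopy of the projected arc then lifts to an isotopy. A closed curve of
winding number $a$, cut open at its starting point and treated in the same way,
becomes $\Theta_a$. So, up to a power of $\lambda$, a layered diagram depends
only on the order and the homotopy classes of its directed components.
\end{enumerate}

For each perfect matching $M$ of the $l+m=2r$ endpoints, choose an order on its
pairs. For $\mathbf a\in\Z^r$ define the layered tangle
\[
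T_{M,\mathbf a}:=b_M\,(u_1\otimes\cdots\otimes u_r)\,b_M'.
\]
Here $u_s$ is $Y^{a_s}\cu$, $Y^{a_s}$ or $\ca Y^{a_s}$, according as the $s$th
pair has two, one or no points at the top. The ordinary braids $b_M$ and $b_M'$
lead the ends of $u_s$ to the $s$th pair, without crossing one another and
passing under the ends of $u_t$ for $t>s$. If the first pair consists of the top
points $i<j$, then
\begin{equation}\label{eq:peel}
T_{M,\mathbf a}=C_{ij}^{a_1}\,T_{M',\mathbf a'},\qquad\text{where}\quad
C_{ij}^p:=(X_{i-1}^{-1}\cdots X_1^{-1})(X_{j-1}^{-1}\cdots X_2^{-1})Y^p\cu_1,
\end{equation}
and $M',\mathbf a'$ are obtained by deleting that pair.

\begin{prop}\label{prop:layer}
For any choice of orders, the $T_{M,\mathbf a}$ span $\AT(l,m)$. When $l=0$ they
form a basis.
\end{prop}

\begin{proof}
Given a diagram, list its closed curves first, directed so that their winding
numbers are non-negative, and then its arcs in the chosen order. By (L1), (L2)
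and the loop relations, it is a multiple of some $T_{M,\mathbf a}$ modulo
diagrams with fewer crossings. Spanning follows by induction.

The module $\AT(0,m)$ is obtained by base change from the one over
\[
\Lambda:=\Z[\lambda^{\pm1},\delta,A_0,A_1,A_2,\ldots]\big/
\big(\lambda-\lambda^{-1}-\delta(1-A_0)\big),
\]
so we may prove independence over $\Lambda$. This ring is a domain, contained in
$\mathbb Q(\lambda,\delta)[A_1,A_2,\ldots]$. Turaev's theorem \cite{T88} states
that, over $\mathbb Q(\lambda,\delta)$, the algebra of affine $(0,0)$-tangles
modulo the skein relations and $\Theta_0=A_0$ is the polynomial algebra on
$\Theta_1,\Theta_2,\ldots$. Hence the empty tangle is not torsion, and
$\AT(0,0)=\Lambda$.

Let $\overline T$ be the reflection of $T$ in a horizontal plane, and consider
the scalars $\overline{T}_{N,\mathbf b}\,T_{M,\mathbf a}\in\Lambda$. Map
$\Lambda$ to $\Z[A_0]$ by $\lambda\mapsto1$, $\delta\mapsto0$ and $A_a\mapsto0$
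for $a>0$. A link with $c$ components then has the value $A_0^c$ if all its
winding numbers vanish, and $0$ otherwise. So our scalar becomes $A_0^r$ if
$(N,\mathbf b)=(M,\mathbf a)$, and otherwise zero or a lower power of $A_0$.
Every finite principal minor of this matrix of scalars is therefore non-zero,
which proves independence.
\end{proof}

Different choices of order give the following statements. Put
$L:=R[y^{\pm1}]$.

\begin{cor}\label{cor:layer}\leavevmode
\begin{enumerate}
\item[(a)] For $m\geq2$, the maps $y^a\otimes v\mapsto C_{1j}^av$ give an
isomorphism
\[
\bigoplus_{j=2}^m L\otimes_R\AT(0,m-2)\cong\AT(0,m),
\]
under which multiplication by $y$ corresponds to $Y$.
\item[(b)] For $m\geq2$, the module $\AT(2,m)$ is spanned by the tangles
$C_{1j}^aT$ and $(Y^a\otimes T)b$, where $T$ is a tangle and $b$ is a power of
$X_1$.
\item[(c)] The module $\AT(n-2f,n)$ is spanned by the tangles
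$C_{i_1j_1}^{p_1}\cdots C_{i_fj_f}^{p_f}T$ with $i_1>\cdots>i_f$.
\item[(d)] The map $\psi$ is surjective.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), order the pairs by their left ends and use \eqref{eq:peel}. For (b),
begin with the pair containing the first top point. For (c), each matching has
at least $f$ cups; begin with $f$ of them, in decreasing order of their left
ends. For (d), list the cups, then the caps, then the other strands. If there
are $f$ cups, then $u_1\otimes\cdots\otimes u_n$ is $e_1e_3\cdots e_{2f-1}$
multiplied on each side by powers of the $Y_i'$.
\end{proof}

\section{The Admissibility Conditions}\label{sec:adm}

We now recall the conditions of \cite{Y07} and extract the only consequence of
them that we need. Let $z:=\lceil k/2\rceil$ and $\epsilon:=2z-k$. In the ring
$\Z[\lambda^{\pm1},\delta,q_0^{\pm1},q_1,\ldots,q_{k-1},A_0,\ldots,A_{k-1}]$,
with the parameters as indeterminates, define for $1\leq l<k$
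\begin{align*}
\beta&:=q_0\lambda-q_0^{-1}\lambda^{-1}+(1-\epsilon)\delta,\qquad\qquad
h_0:=\lambda-\lambda^{-1}+\delta(A_0-1),\\
h_l&:=\lambda^{-1}(q_l+q_0^{-1}q_{k-l})+\delta\Bigg[\sum_{r=1}^{k-l}q_{r+l}A_r
-\sum_{i=\max(l+1,z)}^{\lfloor(l+k)/2\rfloor}q_{2i-l}
+\sum_{i=\lceil l/2\rceil}^{\min(l,z-1)}q_{2i-l}\Bigg].
\end{align*}
Define $h_l'$ by the following equation, whose right side vanishes at
$\delta=0$:
\begin{equation}\label{eq:hprime}
\delta h_l'=q_0^{-1}h_{k-l}-h_l+\beta q_0^{-1}q_l-h_0q_l.
\end{equation}

\begin{defn}[{\cite[Chapter 3]{Y07}}]
The parameters of $R$ are \emph{\textbf{admissible}} if $\beta$, $h_0$, and the
$h_l$ and $h_l'$ with $1\leq l\leq k/2$, all vanish in $R$.
\end{defn}

By \eqref{eq:hprime}, every $h_l$ then vanishes in $R$.

Using Proposition~\ref{prop:layer}, identify $L$ with $\AT(0,2)$ by
$g\mapsto g(Y)\cu$. Then $X_1$ acts as a linear operator $X$ on $L$, and $\ca$
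gives a linear form $\omega:L\to R$. We have $X(1)=\lambda$ and
$\omega X=\lambda\omega$. For $a\geq0$ we have $\omega(y^a)=A_a$, and hence
$\omega(y^aF)=0$. Since $X_1YX_1Y$ fixes $g(Y)\cu$,
\begin{equation}\label{eq:rec}
yX(yg)=X^{-1}(g)=X(g)-\delta g+\delta\omega(g)\qquad\text{for all }g\in L.
\end{equation}

\begin{prop}\label{prop:adm}
If the parameters are admissible, then $\omega(FL)=0$ and
$X^{\pm1}(FL)\subseteq FL$.
\end{prop}

\begin{proof}
In the first two steps we work over the domain $\Omega$ obtained from the above
polynomial ring by imposing only $h_0=0$. Write $\bar g(y):=g(y^{-1})$, and put
\[
h:=\beta+\sum_{l=1}^{k-1}h_ly^{-l},\qquad
c:=\lambda^{-1}q_0^{-1}y^{-k}+\delta\sum_{i=1}^{z-1}y^{-2i}.
\]

\emph{Step 1.} This is the calculation from which $\beta$ and the $h_l$ arise in
\cite{WY06,Y07}. Induction with \eqref{eq:rec} gives
$X(y^p)=\lambda^{-1}y^{-p}+\delta\sum_{i=1}^{p-1}(A_{p-i}y^{-i}-y^{p-2i})$ for
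$p\geq1$. It follows that
\begin{equation}\label{eq:XF}
X(F)=h-cF.
\end{equation}
Indeed, in $X(F)+cF$ the terms $\delta q_py^{p-2i}$, where $i\geq1$, cancel
unless $z\leq i<p$ (sign $-$) or $p\leq i<z$ (sign $+$). With $l=2i-p$, these
give the last two sums in $h_l$ and the last term of $\beta$. The other terms
can be read off directly.

\emph{Step 2.} For every $u\in L$,
\begin{equation}\label{eq:XuF}
X(uF)\equiv\bar uh-\delta\sum_{j\geq0}\omega(y^juF)\,y^j\pmod{FL}.
\end{equation}
The sum is finite. The two sides agree at $u=1$ by \eqref{eq:XF}, and both
satisfy the recursion $\Phi(u)\equiv y\Phi(yu)-\delta\omega(uF)$, so they agree
at all powers of $y$.

Take $u=c$. As $\omega(F)=0$, we have $X^2(F)=F+\delta X(F)\equiv\delta h$, so
\eqref{eq:XF} gives $X(cF)\equiv X(h)-\delta h$. Let $\mathfrak a$ be the ideal
$(\beta,h_1,\ldots,h_{k-1})$ of $\Omega$. Modulo $\delta$ we have
$X(g)\equiv\lambda^{-1}\bar g$ and $\bar c\equiv\lambda^{-1}q_0^{-1}y^k$.
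Therefore, modulo $FL+\delta\mathfrak aL$,
\[
\delta\sum_{j=0}^{k-1}\omega(y^jcF)\,y^j\equiv\bar ch-X(h)+\delta h
\equiv\lambda^{-1}\big(q_0^{-1}y^kh-\bar h\big)
\equiv\lambda^{-1}\delta\sum_{j=1}^{k-1}h_j'y^j.
\]
The last congruence comes from $y^k\equiv\sum_{j<k}q_jy^j$ and
\eqref{eq:hprime}. Now $L/FL$ is free on $1,\ldots,y^{k-1}$, and $\delta$ may be
cancelled in $\Omega$. Hence $\omega(y^jcF)\equiv\lambda^{-1}h_j'$ modulo
$\mathfrak a$, for $1\leq j<k$.

\emph{Step 3.} Specialise to $R$. Then $h=0$, and $\omega(y^jcF)=0$ for
$1\leq j\leq k/2$. Let $s\geq1$ and suppose that $\omega$ vanishes on
$J_s:=\la{y^aF\mid a>-s}$, as it does for $s=1$. We show that
$\omega(y^{-s}F)=0$. For $a>-s$, equation \eqref{eq:rec} reads
$X(y^aF)=yX(y^{a+1}F)+\delta y^aF$. Starting from $X(F)=-cF$ and working in both
directions, we get
\[
X(y^{-j}F)+y^jcF\in\la{y^aF\mid |a|\leq|j|}\subseteq J_s
\qquad\text{for }|j|<s.
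\]
If $s\leq k/2$, take $j=s-1$. By \eqref{eq:rec},
\[
\lambda^{-1}\omega(y^{-s}F)=\omega\big(yX(y^{1-s}F)\big)=-\omega(y^scF)=0.
\]
If $s>k/2$, take $j=k-s$. Then
\[
0=\lambda\omega(y^{-j}F)=-\omega(y^jcF)=-\lambda^{-1}q_0^{-1}\omega(y^{-s}F).
\]
By induction $\omega(FL)=0$. Now \eqref{eq:XuF} and \eqref{eq:rec} show that $X$
and $X^{-1}$ preserve $FL$.
\end{proof}

\section{The Freeness of $\B{n}$}\label{sec:free}

From now on the parameters are admissible. We treat the tangle algebra first,
and then transfer the result to $\B{n}$.

\subsection{The Cyclotomic Ideal}

\begin{thm}\label{thm:KT}
The algebra $\KT_n$ is $R$-free of rank $k^n(2n-1)!!$.
\end{thm}

\begin{proof}
Let $I_m$ be the kernel of $\AT(0,m)\to\KT(0,m)$. It is spanned by elements
$SF(Y)T$, and by Corollary~\ref{cor:layer}(a) we may take $T=C_{1j}^aT'$.
Sliding the cup down inside $T'$ puts $T$ in the form
$(1_1\otimes T'')Y^a\cu$. Since $Y$ commutes with $1_1\otimes T''$,
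\[
I_m=\AT(2,m)\cdot FL,\qquad\text{where }FL\subseteq L=\AT(0,2).
\]
The $\ca Y^a$ span $\AT(2,0)$, so $I_0=\omega(FL)=0$ by
Proposition~\ref{prop:adm}. Thus $\KT(0,0)=R$.

For $m\geq2$, apply the two kinds of tangle in Corollary~\ref{cor:layer}(b) to
$FL$. The tangle $C_{1j}^aT$ maps it into $C_{1j}^aI_{m-2}$. The tangle
$(Y^a\otimes T)b$ maps it into $F(Y)\AT(0,m)$, because $b$ preserves $FL$ by
Proposition~\ref{prop:adm} and $Y^a\otimes T$ commutes with $F(Y)$. All these
spaces lie in $I_m$, so
\[
I_m=F(Y)\,\AT(0,m)+\sum_{j,a}C_{1j}^a\,I_{m-2}.
\]
By Corollary~\ref{cor:layer}(a), this says that
\[
\KT(0,m)\cong\bigoplus_{j=2}^m(L/FL)\otimes_R\KT(0,m-2).
\]
As $L/FL$ is free of rank $k$, the module $\KT(0,2n)$ is free of rank
$k^n(2n-1)!!$. Bending identifies it with $\KT_n$.
\end{proof}

\subsection{The Isomorphism and a Basis}

Let $P:=\{p\in\Z\mid-k/2<p\leq k/2\}$, a set of $k$ consecutive integers. For
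$1\leq i<j\leq m$ define
\[
\kappa_{i,j,m}^p:=(X_{i-1}^{-1}\cdots X_1^{-1})(X_{j-1}^{-1}\cdots X_2^{-1})\,
Y^pe_1\cdots e_{m-2}\in\B{m},
\]
so that $\psi(\kappa_{i,j,m}^p)\cu_{m-1}=C_{ij}^p$. For $n=l+2f$, let $V_{n,f}$
be the family of products
\[
\kappa_{i_1,j_1,n}^{p_1}\,\kappa_{i_2,j_2,n-2}^{p_2}\cdots
\kappa_{i_f,j_f,l+2}^{p_f},\qquad i_1>\cdots>i_f,\quad p_1,\ldots,p_f\in P.
\]
The indices $(i_s,j_s)$ record a set of $f$ disjoint pairs in $\{1,\ldots,n\}$,
removed in decreasing order of their left ends. So the family has
$k^f\binom{n}{2f}(2f-1)!!$ members. Put
\[
E_f:=e_{n-1}e_{n-3}\cdots e_{l+1},\qquad
U_f:=\cu_{n-1}\cu_{n-3}\cdots\cu_{l+1}.
\]
Then $E_f$ commutes with $\B{l}$, and $\psi(E_f)=U_f\overline U_f$. The relation
$F(Y)=0$ brings each exponent in Corollary~\ref{cor:layer}(c) into $P$, so
\begin{equation}\label{eq:dangles}
\KT(l,n)=\sum_{u\in V_{n,f}}\psi(u)\,U_f\,\KT_l.
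\end{equation}

\begin{thm}\label{thm:main}
Let $R$ have admissible parameters. For each $l$, let
$\mathfrak W_l\subseteq\B{l}$ be any lift of any basis of $\ak{l}$.
\begin{enumerate}
\item[(1)] The algebra $\B{n}$ is $R$-free of rank $k^n(2n-1)!!$, with basis
\[
u\,\chi\,E_f\,v^*,\qquad 0\leq f\leq n/2,\quad u,v\in V_{n,f},\quad
\chi\in\mathfrak W_{n-2f}.
\]
\item[(2)] The map $\psi:\B{n}\to\KT_n$ is an isomorphism of $R$-algebras.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being Theorem~\ref{thm:KT}. We claim
that
\begin{equation}\label{eq:left}
\B{n}E_f=\sum_{u\in V_{n,f}}u\,\B{l}E_f,\qquad\text{where }l=n-2f.
\end{equation}
This is trivial for $f=0$, and is Lemma~\ref{lem:Be} for $n=2$ and $f=1$. So let
$n\geq3$ and $f\geq1$. Both sides lie in $\B{n}e_{n-1}$, and they have the same
image under $\psi$, by \eqref{eq:dangles} and Corollary~\ref{cor:layer}(d). It
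is therefore enough to show that $\psi$ is injective on $\B{n}e_{n-1}$. By
Lemma~\ref{lem:Be}, each element of this space is $be_{n-1}$ for some
$b\in\B{n-1}$. Now
\[
\psi(be_{n-1})\,\cu_{n-2}=(\psi(b)\otimes1_1)\,\cu_{n-1}
\]
is the result of bending $\psi(b)\in\KT_{n-1}$. So $\psi(be_{n-1})=0$ forces
$\psi(b)=0$, and then $b=0$ by induction. This proves \eqref{eq:left}.

Let $\mathcal J_f:=\B{n}E_f\B{n}$, with $\mathcal J_f:=0$ for $f>n/2$. By
\eqref{eq:left} and its image under $*$, we have
$\mathcal J_f=\sum_{u,v}u\,\B{l}E_f\,v^*$. The kernel of $\B{l}\to\ak{l}$ is
zero for $l\leq1$. Otherwise it is generated by $e_{l-1}$, and
$e_{l-1}E_f=E_{f+1}$. So the elements $u\chi E_fv^*$ span $\mathcal J_f$ modulo
$\mathcal J_{f+1}$, and the family in (1) spans $\mathcal J_0=\B{n}$. Its size
is
\[
\sum_f\Big(k^f\tbinom{n}{2f}(2f-1)!!\Big)^2k^{n-2f}(n-2f)!=k^n(2n-1)!!,
\]
as one sees by sorting the matchings of $2n$ endpoints by their number of cups.
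Its image spans $\KT_n$, which is free of this rank by Theorem~\ref{thm:KT}. The
image is therefore a basis, and both assertions follow.
\end{proof}

\subsection{Yu's Basis}

The basis in \cite{Y07} uses the $Y_i'$ instead of conjugates of $Y$. For
completeness we recover it; nothing else depends on this subsection. Put
\[
\alpha_{i,j,m}^p:=(Y_i')^pX_i\cdots X_{j-2}\,e_{j-1}\cdots e_{m-2},\qquad
D_{ij}^p:=\psi(\alpha_{i,j,m}^p)\cu_{m-1}=1_{i-1}\otimes C_{1,j-i+1}^p.
\]

\begin{cor}\label{cor:yu}
Theorem~\ref{thm:main} remains true with $\alpha$ in place of $\kappa$.
\end{cor}

Yu's chains are the elements $\alpha_{i,j,m}^pe_{m-1}$. Her basis elements
contain $E_f$ twice, so they are those of Corollary~\ref{cor:yu} multiplied by
$A_0^f$, which is a unit in her setting.

The \emph{width} of a diagram is the total horizontal distance travelled by its
strands. Smoothing a crossing does not increase it. Fix the top endpoints at
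$\theta_1<\cdots<\theta_m$, and allow the bottom ones to lie anywhere in the
chosen interval. A cup has \emph{type} $(i,j,p)$ if it is homotopic to the cup
of $C_{ij}^p$, or equivalently of $D_{ij}^p$. Such a cup has width at least
$w(i,j,p):=|p-\theta_j+\theta_i|$. As $0<\theta_j-\theta_i<\frac12$, we have
$w(i,j,p)<k/2$ exactly when $p\in P$. By (L2), up to a power of $\lambda$, we can
draw $C_{ij}^p$ with width $w(i,j,p)$, by making its other strands vertical.

\begin{lemma}\label{lem:width}
Modulo the skein relations alone, an $(m-2,m)$-diagram of width at most $w$ is a
linear combination of tangles $D_{ij}^pT$ with $w(i,j,p)\leq w$.
\end{lemma}

\begin{proof}
We use induction on the number of triples with $w(i,j,p)<w$, and then on the
number of crossings. The second induction lets us change crossings freely. The
diagram has a cup, say of type $(i,j,p)$. If $w(i,j,p)<w$, make this cup the
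first layer. We obtain a multiple of some $C_{ij}^pT$, and the first induction
applies to $C_{ij}^p$. If $w(i,j,p)=w$, all the other strands are vertical, and
changing crossings gives a multiple of $D_{ij}^p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:yu}]
We need only prove \eqref{eq:dangles} for the new family, and we use induction
on $f$. For $f\geq1$, the original \eqref{eq:dangles} and Lemma~\ref{lem:width}
show that the $D_{ij}^pT$ with $p\in P$ span $\KT(l,n)$. This settles $f=1$. For
$f\geq2$ we treat these elements by downward induction on $i$. We may assume
that $T$ already has the required form, with first factor $D_{gh}^r$. If $g<i$
we are done. If $g\geq i$, sliding the two cups past each other gives
\[
D_{ij}^pD_{gh}^r=(1_i\otimes S)\,(Y_i')^p\cu_i,\qquad\text{where}\quad
S:=X_{j-i-1}^{-1}\cdots X_1^{-1}\,D_{g-i+2,\,h-i+2}^r.
\]
The tangle $S$ is layered. Its cup has type $(g',h',r)$ for some $g'<h'$, and
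its other strands do not wind. By (L2), it is a multiple of a diagram of width
less than $k/2$ placed above an ordinary braid. The operation $1_i\otimes-$
respects the skein relations. So, by Lemma~\ref{lem:width}, $1_i\otimes S$ is a
combination of tangles $D_{i'j'}^{p'}T'$ with $i'>i$ and $p'\in P$, and the
induction on $i$ applies.
\end{proof}

\section{The Cellularity of $\B{n}$}\label{sec:cell}

Recall from Graham and Lehrer \cite{GL96} that a basis
$\{c_{\mathfrak{st}}^\mu\}$, with $\mu$ in a finite poset and
$\mathfrak s,\mathfrak t$ in a finite set depending on $\mu$, is
\emph{\textbf{cellular}} if it has two properties. First,
$(c_{\mathfrak{st}}^\mu)^*=c_{\mathfrak{ts}}^\mu$. Second, for each $x$ in the
algebra,
\[
xc_{\mathfrak{st}}^\mu\equiv\sum_{\mathfrak s'}
r_x(\mathfrak s',\mathfrak s)\,c_{\mathfrak s'\mathfrak t}^\mu
\]
modulo basis elements with smaller $\mu$, where the coefficients do not depend
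on $\mathfrak t$. If $F$ splits into linear factors over $R$, then $\ak{l}$ has
a cellular basis for the anti-involution $*$, by \cite{GL96,DJM98}.

Following \cite{Y07}, we lift this basis compatibly with $*$, using the same
fact about involutions in $\mathfrak S_l$. Working with leading terms removes
the need for the correction terms computed there.

\begin{lemma}\label{lem:lift}
The projection $\B{l}\to\ak{l}$ has an $R$-linear section $\phi$ which commutes
with $*$.
\end{lemma}

\begin{proof}
Say that $b\in\B{l}$ has \emph{leading term} $(\mathbf a,w)$ if its image is
$Y^{\mathbf a}X_w$ plus a combination of elements of \eqref{eq:AK} with shorter
permutations. Any choice of one element for each leading term lifts a basis of
$\ak{l}$. It suffices to make a choice which is stable under $*$.

In $\ak{l}$, Bernstein's relation expresses
$X_iY^{\mathbf a}-Y^{s_i\mathbf a}X_i$ as a combination of monomials
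$Y^{\mathbf b}$ whose exponents still lie in $\{0,\ldots,k-1\}$; here
$s_i=(i\;\,i{+}1)$. Hence $(Y^{\mathbf a}X_w)^*$ has leading term
$(w^{-1}\mathbf a,w^{-1})$. From each orbit of size two of the involution
$(\mathbf a,w)\mapsto(w^{-1}\mathbf a,w^{-1})$, take one member and choose
$Y^{\mathbf a}X_w$ together with its image under $*$.

At a fixed point we have $w^2=1$ and $w\mathbf a=\mathbf a$. By
\cite[Proposition 3.2.10]{GP00}, we can write $w=dw_0d^{-1}$, where $w_0$ is a
product of commuting simple transpositions and $\ell(w)=2\ell(d)+\ell(w_0)$. As
$w_0$ fixes $d^{-1}\mathbf a$, the elements $X_{w_0}$ and $Y^{d^{-1}\mathbf a}$
commute in $\B{l}$. So $X_d\,Y^{d^{-1}\mathbf a}X_{w_0}\,X_d^*$ is fixed by $*$,
and it has leading term $(\mathbf a,w)$.
\end{proof}

\begin{thm}
If the parameters are admissible and $F$ splits over $R$, then $\B{n}$ is
cellular.
\end{thm}

\begin{proof}
Take a cellular basis $\{c_{\mathfrak{st}}^\mu\}$ of each $\ak{l}$, where
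$l=n-2f$. By Theorem~\ref{thm:main}, the elements
\[
c_{(u,\mathfrak s),(v,\mathfrak t)}^{(f,\mu)}:=
u\,\phi(c_{\mathfrak{st}}^\mu)\,E_f\,v^*,\qquad u,v\in V_{n,f},
\]
form a basis of $\B{n}$. By Lemma~\ref{lem:lift}, $*$ exchanges their two lower
indices. Declare $(f',\mu')<(f,\mu)$ if $f'>f$, or if $f'=f$ and $\mu'<\mu$.

For $x\in\B{n}$, equation \eqref{eq:left} gives $xuE_f=\sum_{u'}u'b_{u'}E_f$,
where the $b_{u'}\in\B{l}$ depend only on $x$ and $u$. Writing $\bar b_{u'}$ for
their images in $\ak{l}$, we obtain
\[
x\,c_{(u,\mathfrak s),(v,\mathfrak t)}^{(f,\mu)}\equiv
\sum_{u'}u'\,\phi\big(\bar b_{u'}c_{\mathfrak{st}}^\mu\big)\,E_f\,v^*
\pmod{\mathcal J_{f+1}}.
\]
The ideal $\mathcal J_{f+1}$ is spanned by the basis elements with $f'>f$. The
second property therefore follows from the same property in $\ak{l}$.
\end{proof}

\end{document}
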